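# A short proof of the blow-up lemma for random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sparse blow-up lemma of Allen, Böttcher, Hàn, Kohayakawa and Person embeds spanning graphs of maximum degree $\Delta$ into suitably regular subgraphs of $G(n,p)$ when $p>C(\log n/n)^{1/\Delta}$. We give a short proof of this lemma in its full form, with reduced graphs of unbounded degree, buffer sets and linearly many image restrictions. The regularity inheritance that we need is proved directly. The only results quoted are Hall's theorem and the inequalities of Markov, Chebyshev and Chernoff.

## 1. Introduction, result and proof overview

### 1.1. Introduction

The blow-up lemma of Komlós, Sárközy and Szemerédi [12] is the standard tool for embedding spanning graphs of bounded degree by the regularity method. Rödl and Ruciński [15] gave a second proof, and Nenadov and Pham [14] recently obtained a spread version. These results all concern dense host graphs.

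For subgraphs of sparse random graphs, the first embedding lemmas of this kind handled graphs of small linear size [11], almost spanning bipartite graphs [6] and triangle factors [5]. The general case was settled by Allen, Böttcher, Hàn, Kohayakawa and Person [1, Lemma 1.21]. Their sparse blow-up lemma is the main tool behind the bandwidth theorem for random graphs [2] and the sparse Sauer–Spencer theorem [3]. For cycle factors, Trujić [16] proved a variant that works at lower densities.

The proof in [1], which is the only one we know, is long. Much of it goes into making every host vertex usable in the final matching, with separate arguments according to whether certain vertices lie in copies of $K_{\Delta+1}$. It also needs regularity inheritance, which is derived there from a theorem of Gerke, Kohayakawa, Rödl and Steger [8].

In this paper we replace both parts by short arguments and obtain a self-contained proof of the same statement. The two companion lemmas in [1], for degenerate graphs and for bijumbled host graphs, have separate proofs there and are not treated here.

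**Organisation.** Section 1.2 states the result and Section 1.3 outlines the proof. Section 2 establishes the properties of $G(n,p)$ that we use and fixes the setup. Section 3 contains the embedding, and Section 4 some concluding remarks.

**Notational remarks.** Logarithms are natural and $n$ is large. We write $N_G(v;A)$ for the set of neighbours of $v$ in $A$ and $\deg_G(v;A)$ for its size. The set of common neighbours of $F$ in $A$ is $N^*_G(F;A)$, which equals $A$ if $F=\emptyset$. The number of pairs in $A\times B$ that are edges is $e_G(A,B)$. For $S\subseteq V(H)$, the set of vertices at distance at most $k$ from $S$ is $N^{\le k}(S)$.

### 1.2. Statement of the result

The definitions are those of [1]. Let $G\subseteq\Gamma$ be graphs.

**Definition 1.1** (Regular pairs). A pair $(A,B)$ of disjoint sets is *$(\varepsilon,d,p)$-regular* if $e_G(A',B')\ge(d-\varepsilon)p|A'||B'|$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\varepsilon|A|$ and $|B'|\ge\varepsilon|B|$. It is *$(\varepsilon,d,p)$-super-regular* if in addition every $v\in A$ satisfies
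$$\deg_G(v;B)>(d-\varepsilon)\max\{p|B|,\ \deg_\Gamma(v;B)/2\},$$
and the same holds with $A$ and $B$ exchanged.

Regularity always refers to $G$. Now let $R'\subseteq R$ be graphs on $[r]$, and let $V(H)=X_1\cup\dots\cup X_r$ and $V(G)=V_1\cup\dots\cup V_r$ be partitions.

**Definition 1.2** (Buffer sets). Sets $\tilde X_i\subseteq X_i$ form an *$(\alpha,R')$-buffer* if $|\tilde X_i|\ge\alpha|X_i|$ for all $i$, and $ij,jk\in E(R')$ whenever $xy,yz\in E(H)$ with $x\in\tilde X_i$, $y\in X_j$ and $z\in X_k$. Here $z=x$ is allowed.

**Definition 1.3** (Image restrictions). For each $x\in X_i$ let $I_x\subseteq V_i$ and $J_x\subseteq V(\Gamma)\setminus V(G)$. Call $x$ *restricted* if $I_x\ne V_i$. These sets form a *$(\rho,\zeta,\Delta,\Delta_J)$-restriction pair* if the following hold.

- (a) At most $\rho|X_i|$ vertices of $X_i$ are restricted, and $J_x=\emptyset$ for all other vertices.
- (b) Every vertex of $\Gamma$ lies in at most $\Delta_J$ of the sets $J_x$.
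- (c) If $x\in X_i$ is restricted, then $|J_x|+\deg_H(x)\le\Delta$ and
$$I_x\subseteq N^*_\Gamma(J_x;V_i),\qquad |I_x|\ge\zeta(dp)^{|J_x|}|V_i|,\qquad |N^*_\Gamma(J_x;V_i)|=(p\pm\varepsilon p)^{|J_x|}|V_i|.$$
- (d) If $x\in X_i$ is restricted and $y\in X_j$ is a neighbour of $x$, then $\big(N^*_\Gamma(J_x;V_i),N^*_\Gamma(J_y;V_j)\big)$ is $(\varepsilon,d,p)$-regular.

**Theorem 1.4** (Blow-up lemma for $G(n,p)$ [1]). *For all $\Delta\ge2$, $\Delta_{R'}$, $\Delta_J$, $\alpha,\zeta,d>0$ and $\kappa>1$ there are $\varepsilon,\rho>0$ such that for every $r_1$ there is $C$ for which, if $p>C(\log n/n)^{1/\Delta}$, then $\Gamma=G(n,p)$ asymptotically almost surely (a.a.s.) has the following property.*

*Let $R'\subseteq R$ be graphs on $[r]$ with $r\le r_1$ and $\Delta(R')\le\Delta_{R'}$. Let $H$ and $G\subseteq\Gamma$ be partitioned as above, with $m\le|X_i|=|V_i|\le\kappa m$ for all $i$, where $m\ge n/(\kappa r_1)$. Suppose that:*

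- (BUL1) *$\Delta(H)\le\Delta$, every edge of $H$ joins $X_i$ to $X_j$ for some $ij\in E(R)$, and the sets $\tilde X_i$ form an $(\alpha,R')$-buffer.*
- (BUL2) *$(V_i,V_j)$ is $(\varepsilon,d,p)$-regular for $ij\in E(R)$, and $(\varepsilon,d,p)$-super-regular for $ij\in E(R')$.*
- (BUL3) *For each $v\in V_i$, the pair $(N_\Gamma(v;V_j),V_k)$ is $(\varepsilon,d,p)$-regular whenever $ij,jk\in E(R')$. So is the pair $(N_\Gamma(v;V_j),N_\Gamma(v;V_k))$ whenever $H$ has a triangle with one vertex in each of $\tilde X_i$, $X_j$ and $X_k$.*
- (BUL4) *The sets $I_x$ and $J_x$ form a $(\rho,\zeta,\Delta,\Delta_J)$-restriction pair.*

*Then there is an embedding $\psi$ of $H$ into $G$ with $\psi(x)\in I_x$ for every $x$.*

### 1.3. Proof overview

As in [12] and [1], we set aside some *buffer* vertices, embed most of $H$ by a random greedy algorithm (RGA), and finish with a perfect matching. For that matching to exist, every leftover host vertex must be a candidate for some buffer vertices.

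In [1] this is arranged by bounding from below, for each host vertex $v$ and buffer vertex $x$, the probability that $N_H(x)$ lands in $N_G(v)$. This requires a special vertex order, control over how quickly neighbourhoods fill up, and a second family of invariants. It also fails when $x$ lies in a $K_{\Delta+1}$, so that case needs its own repair procedure.

We never estimate this probability. About the buffer vertices we only need to know that every large set of them has a candidate in every large set of host vertices. A deterministic lemma then gives a small set $P$ of host vertices which is the only obstacle to the final matching.

We cover $P$ by *spare* vertices of $H$, around which we have kept a ball of radius three unembedded. Conditions (BUL2) and (BUL3) allow a spare vertex to be placed anywhere in its cluster, whether or not it lies in a clique. The few remaining vertices are embedded into a reservoir by Hall's theorem. The given partitions never have to be refined, so the Hajnal–Szemerédi theorem is not needed either.

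For regularity inheritance we use a small random sample. If many neighbourhoods were irregular, the sample would give a short description of a set of pairs containing too many edges of $\Gamma$. A union bound excludes such sets.

Several ingredients are borrowed.

- The RGA, buffers, queues and the use of spare vertices to cover exceptional vertices come from [12]. Related covering steps in random graphs appear in [2, 7].
- Embedding in rounds by Hall's theorem goes back to [4], and we use it as in [11, 1].
- Our good partial embeddings, the union bound in Section 3.2 and the priority rule in Section 3.4 are adapted from [1].
- Deleting a maximal non-expanding set, as in Lemma 3.4, is a standard device; see, for example, [13].
- Counting short descriptions is in the spirit of Kleitman and Winston [10].

## 2. Tools, preparation and setup

### 2.1. Deterministic properties of the random graph

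We use Chernoff's inequality in the following form [9, Section 2.1]. Let $\xi$ be a sum of independent $[0,1]$-valued random variables with mean $\nu$. For $0<\theta\le1$ and $u\ge7\nu$,
$$\mathbb P(\xi\le(1-\theta)\nu)\le e^{-\theta^2\nu/2},\qquad \mathbb P(\xi\ge(1+\theta)\nu)\le e^{-\theta^2\nu/3},\qquad \mathbb P(\xi\ge u)\le e^{-u}.$$

A *description of length $\ell$* consists of an integer $h\in[n]$ and sets $X,Z\subseteq V(\Gamma)$ and $E,E'\subseteq V(\Gamma)^2$ with $|X|+|Z|+|E|+|E'|=\ell$. It describes the set of those $(v,x)\in Z\times X$ for which fewer than $h$ vertices $y$ satisfy both $(x,y)\in E$ and $(v,y)\in E'$.

**Lemma 2.1.** *For fixed $\Delta$, a.a.s. $\Gamma=G(n,p)$ has the following properties.*

- (P1) *If $|U|,|Z|\ge100p^{-1}\log n$, then $\frac12p|U||Z|\le e_\Gamma(U,Z)\le2p|U||Z|$. Hence, for such $U$, fewer than $100p^{-1}\log n$ vertices $v$ have $\deg_\Gamma(v;U)<p|U|/2$, and fewer than $100p^{-1}\log n$ have $\deg_\Gamma(v;U)>2p|U|$.*
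- (P2) *Let $k\ge1$ and $\min(|W|,n/\log n)\le k$. If $F_1,\dots,F_k\subseteq V(\Gamma)\setminus W$ are pairwise disjoint sets of size at most $\Delta$, then some $j$ satisfies*
$$|N^*_\Gamma(F_j;W)|\le7p^{|F_j|}|W|+(\Delta+2)\log n.$$
- (P3) *A set $L$ with a description of length $\ell\ge1$ contains at most $14p|L|+10\ell\log n$ pairs that are edges of $\Gamma$.*

*Proof.* For (P1), note that $e_\Gamma(U,Z)$ is a sum of independent $[0,2]$-valued variables with mean $(1-o(1))p|U||Z|$. Put $u=\max(|U|,|Z|)$. The failure probability is at most $2e^{-p|U||Z|/20}\le2n^{-5u}$, and for each $u$ there are at most $(n+1)^{2u}$ choices of $U$ and $Z$.

For (P2), the $k$ quantities $|N^*_\Gamma(F_j;W)|$ are independent binomial variables with means $p^{|F_j|}|W|$. So all of them exceed their bounds with probability at most $n^{-(\Delta+2)k}$. There are at most $(n+1)^{\Delta k}$ choices of the $F_j$. There are at most $(n+1)^k$ choices of $W$, since either $|W|\le k$ or $2^n\le n^k$.

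For (P3), there are at most $n(2n+2n^2)^\ell\le n^{4\ell}$ descriptions of length $\ell$. For each of them, the probability that more than $7p|L|+5\ell\log n$ edges of $\Gamma$ occur in $L$ is at most $n^{-5\ell}$. Each edge occurs at most twice.

In each case the union bound, summed over $u$, $k$ or $\ell$, is $o(1)$. ∎

From now on $\Gamma$ is a fixed graph with these three properties.

### 2.2. Regularity inheritance

Statements of the following type appear in [11] and, with sharp bounds, in [1]. Both derive them from [8].

**Lemma 2.2** (Inheritance). *For $0<\gamma\le d\le1$ there are $\varepsilon>0$ and $C_0$ such that the following holds. Let $(X,Y)$ be $(\varepsilon,d,p)$-regular in $G\subseteq\Gamma$, with $|X|\ge C_0p^{-2}\log n$.*

- (a) *If $|Y|\ge C_0p^{-1}\log n$, then $(N_\Gamma(v;X),Y)$ is $(\gamma,d,p)$-regular for all but at most $C_0p^{-1}\log n$ vertices $v$.*
- (b) *If $|Y|\ge C_0p^{-2}\log n$, then $(N_\Gamma(v;X),N_\Gamma(v;Y))$ is $(\gamma,d,p)$-regular for all but at most $C_0p^{-2}\log n$ vertices $v$.*

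Both parts follow from a single statement, in which the second set of the pair may depend on $v$.

**Lemma 2.3.** *For $0<\gamma\le d\le1$ and $\varepsilon=\gamma^2/2000$ there is $C_1$ such that the following holds. Let $q\in\{1,p\}$ and $G\subseteq\Gamma$, and let $X,Y$ be disjoint sets with $|X|\ge C_1p^{-2}\log n$ and $|Y|\ge C_1(pq)^{-1}\log n$. Suppose that for each $v$ in a set $Z$ there is $Y_v\subseteq Y$ with $q|Y|/2\le|Y_v|\le2q|Y|$ such that $(X,Y_v)$ is $(\varepsilon,d,p)$-regular, but $(N_\Gamma(v;X),Y_v)$ is not $(\gamma,d,p)$-regular. Then $|Z|<C_1(pq)^{-1}\log n$.*

*Proof of Lemma 2.2.* Let $\gamma'=\gamma^2/2000$ and $\varepsilon=\gamma'^2/2000$. Part (a) is Lemma 2.3 with $q=1$ and $Y_v=Y$.

For (b), apply the same case of Lemma 2.3 with $\gamma'$ in place of $\gamma$ and with $X$ and $Y$ exchanged. Together with (P1), this shows that for all but $O(p^{-1}\log n)$ vertices $v$, the set $Y_v=N_\Gamma(v;Y)$ has size between $p|Y|/2$ and $2p|Y|$ and $(X,Y_v)$ is $(\gamma',d,p)$-regular. Now apply Lemma 2.3 with $q=p$. ∎

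*Proof of Lemma 2.3.* Let $k=\lceil64/(\gamma^2\varepsilon)\rceil$, let $C_1$ be large, and suppose that the conclusion fails. Delete from $Z$ all vertices with $\deg_\Gamma(v;X)<p|X|/2$. By (P1) we still have $|Z|\ge\frac12C_1(pq)^{-1}\log n$, and therefore
$$\Big(\frac{|X|}q+\frac{|Z|}p\Big)\log n\le\frac3{C_1}\,p|X||Z|.\tag{1}$$

For each $v\in Z$ there are $A_v\subseteq N_\Gamma(v;X)$ and $B_v\subseteq Y_v$ with $|A_v|\ge\gamma p|X|/2$ and $|B_v|\ge\gamma q|Y|/2$, spanning fewer than $(d-\gamma)p|A_v||B_v|$ edges of $G$. By keeping the vertices of $B_v$ with fewest neighbours in $A_v$, we may assume that $|B_v|=b:=\lceil\gamma q|Y|/2\rceil$. Note that $b\ge\varepsilon|Y_v|$.

For $(v,x)\in Z\times X$ put $f(v,x)=\deg_G(x;B_v)/(pb)$. Call the pair *high* if $f(v,x)\ge d-\gamma/4$. By the regularity of $(X,Y_v)$, at most $\varepsilon|X||Z|$ pairs are not high.

Call the pair a *witness* if $x\in A_v$ and $f(v,x)<d-\gamma/2$. The average of $f(v,\cdot)$ over $A_v$ is less than $d-\gamma\le(1-\gamma/2)(d-\gamma/2)$. So each $v$ is in at least $\gamma|A_v|/2$ witnesses. Hence there are at least $\gamma^2p|X||Z|/4$ witnesses, and all of them are edges of $\Gamma$.

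Form $Y^*\subseteq Y$ by keeping each vertex independently with probability $k/(pb)\le1$. Let
$$L=\{(v,x)\in Z\times X:\ \deg_G(x;B_v\cap Y^*)<(d-3\gamma/8)k\}.$$
The degree in this definition is binomial with mean $kf(v,x)$. By Chebyshev's inequality, a given high pair lies in $L$ with probability at most $64/(\gamma^2k)\le\varepsilon$. The same bound holds for the probability that a given witness lies outside $L$.

The set $L$ is described by $X$, $Z$, $h=\lceil(d-3\gamma/8)k\rceil$ and
$$E=\{(x,y)\in X\times Y^*:xy\in E(G)\},\qquad E'=\{(v,y):v\in Z,\ y\in B_v\cap Y^*\}.$$
By (P1) we have $e_G(X,Y)\le2p|X||Y|$. So $\mathbb E|E|\le4k|X|/(\gamma q)$, while $\mathbb E|E'|=k|Z|/p$.

Three applications of Markov's inequality, each with factor $4$, give an outcome in which $|L|\le8\varepsilon|X||Z|$, at least half of the witnesses lie in $L$, and the description has length at most $\frac{17k}\gamma\big(\frac{|X|}q+\frac{|Z|}p\big)$. Now (P3) and (1) yield
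$$\frac{\gamma^2}8\,p|X||Z|\le\Big(112\varepsilon+\frac{510k}{\gamma C_1}\Big)p|X||Z|,$$
which is false for large $C_1$. ∎

### 2.3. The general setup

**Constants.** Decreasing $d$ or $\zeta$ only weakens the hypotheses of Theorem 1.4, so we assume $d,\zeta\le1$. Put $a=(d/4)^\Delta$ and $K=(\Delta+1)^3+\Delta\Delta_J$. From right to left, choose
$$\varepsilon=\varepsilon_0\ll\varepsilon_1\ll\dots\ll\varepsilon_{2\Delta}\ll\eta\ll\rho\ll\sigma\ll\delta\ll\mu\ll\alpha,\ \zeta,\ a,\ \frac1K,\ \frac1\kappa,\ \frac1{\Delta_{R'}+1}.$$
In particular, $\varepsilon_j$ is small enough for Lemma 2.2 with $\gamma=\varepsilon_{j+1}$. Let $C_0\ge100$ be large enough for all these applications. None of these constants depends on $r_1$.

Given $r_1$, choose $\Lambda$ large in terms of $r_1$, $C_0$ and $1/\varepsilon$. Then choose $C$ so that
$$p^\Delta m\ge\Lambda\log n.\tag{2}$$

From now on we assume the hypotheses of Theorem 1.4. For $x\in X_i$ we write $V(x)=V_i$. We fix a colouring $c:V(H)\to[K]$ in which distinct vertices of the same colour are at distance at least four and have disjoint sets $J_x$. The greedy algorithm provides one.

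**Good partial embeddings.** A *partial embedding* $\psi$ is an embedding of an induced subgraph of $H$ into $G$ with $\psi(x)\in I_x$ for all embedded $x$. Vertices in its image are *used*.

For an unembedded vertex $x$, let $F(x)$ consist of $J_x$ and the images of the embedded neighbours of $x$. Put $\pi(x)=|F(x)|$ and $U(x)=N^*_\Gamma(F(x);V(x))$. The set $C(x)\subseteq U(x)$ of *candidates* for $x$ consists of all vertices of $I_x$, used or not, that are adjacent in $G$ to the images of all embedded neighbours of $x$. We define the *weight* of $x$, and its *share* in a set $W$, by
$$w(x)=(d/4)^{\pi(x)}\max\{|U(x)|,\ p^{\pi(x)}|V(x)|\},\qquad \operatorname{sh}(x,W)=\frac{|C(x)\cap W|}{w(x)}.$$
If $x$ has at least $j$ unembedded neighbours, then $\pi(x)\le\Delta-j$. Hence
$$w(x)\ge a|U(x)|\qquad\text{and}\qquad w(x)\ge ap^{\pi(x)}|V(x)|\ge a\Lambda p^{-j}\log n.\tag{3}$$

Each unembedded vertex $x$ will have a *target* $T_x\subseteq V(G)$, which we occasionally change.

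**Definition 2.4.** A partial embedding is *good* if:

- (GPE1) $\operatorname{sh}(x,T_x)\ge\delta$ for every unembedded $x$;
- (GPE2) $(U(x),U(y))$ is $(\varepsilon_{\pi(x)+\pi(y)},d,p)$-regular for every edge $xy$ of $H$ with both ends unembedded.

**Definition 2.5.** A vertex $v\in C(x)$ is *safe* for $x$ if the following hold for every unembedded neighbour $y$ of $x$.

- (S1) $\deg_\Gamma(v;U(y))\le2p|U(y)|$.
- (S2) $\deg_G(v;C(y)\cap T_y)\ge\frac12dp\,|C(y)\cap T_y|$.
- (S3) For every unembedded neighbour $z\ne x$ of $y$, the pair $(N_\Gamma(v;U(y)),U')$ is $(\varepsilon_{\pi(y)+\pi(z)+1},d,p)$-regular. Here $U'=N_\Gamma(v;U(z))$ if $xz\in E(H)$, and $U'=U(z)$ otherwise.

Suppose that we embed $x$ to an unused safe vertex. By (S1), the weight of each unembedded neighbour $y$ is multiplied by at most $dp/2$. So by (S2), $\operatorname{sh}(y,T_y)$ does not decrease. With (S3), it follows that a good partial embedding stays good.

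**Lemma 2.6** (Few unsafe vertices). *Let $\psi$ be good and let $x$ be unembedded.*

- (a) *At most $\eta w(x)$ candidates for $x$ are unsafe.*
- (b) *Let $y$ be an unembedded neighbour of $x$ with $\operatorname{sh}(y,W)\ge\rho$. Then there are at most $\eta w(x)$ unused safe vertices $v$ such that embedding $x$ to $v$ decreases $\operatorname{sh}(y,W)$.*

*Proof.* If $\operatorname{sh}(y,W)\ge\rho$, then $|C(y)\cap W|\ge\rho a|U(y)|\ge\varepsilon_{2\Delta}|U(y)|$. By (GPE2), at most $\varepsilon_{2\Delta}|U(x)|\le\varepsilon_{2\Delta}w(x)/a$ vertices of $U(x)$ have fewer than $\frac12dp|C(y)\cap W|$ neighbours in $C(y)\cap W$ in $G$. This proves (b). Taking $W=T_y$, it also bounds the number of vertices violating one instance of (S2).

By (GPE1) and (3), every unembedded $u\in V(H)$ with at least $j$ unembedded neighbours satisfies
$$|U(u)|\ge\delta w(u)\ge C_0p^{-j}\log n\qquad\text{and}\qquad C_0p^{-j}\log n\le\varepsilon w(u)/a.$$
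In (S1), both $x$ and $y$ have an unembedded neighbour, so (P1) applies. In (S3) with $xz\notin E(H)$, the vertex $y$ has at least two unembedded neighbours and $x,z$ have at least one, so Lemma 2.2(a) applies. In (S3) with $xz\in E(H)$, all three have at least two, so Lemma 2.2(b) applies. In each case at most $\varepsilon w(x)/a$ vertices violate the condition.

There are at most $3\Delta^2$ conditions in all, and $3\Delta^2\varepsilon_{2\Delta}/a\le\eta$. ∎

**Lemma 2.7** (No congestion). *Let $W\subseteq V_i$ with $|W|\le2\sigma|V_i|$, and let $k\ge1$ satisfy $k\ge\min(|W|,n/\log n)$. For any partial embedding, among any $k$ unembedded vertices of $X_i$ of the same colour there is one with $\operatorname{sh}(x,W)<\delta/2$.*

*Proof.* The sets $F(x)$ of these vertices are pairwise disjoint by the choice of $c$. They avoid $V_i$ because $X_i$ is independent. By (P2) and (3), one of the vertices satisfies
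$$|U(x)\cap W|\le14\sigma p^{\pi(x)}|V_i|+(\Delta+2)\log n<\delta w(x)/2.\qquad∎$$

### 2.4. Buffer vertices, spare vertices and the reservoir

**Lemma 2.8.** *There are disjoint sets $B,S\subseteq\bigcup_i\tilde X_i$ and a set $V^{\rm res}\subseteq V(G)$ such that the following hold for every $i$.*

- (PR1) *Any two vertices of $B\cup S$ are at distance at least five, and $N^{\le2}(B\cup S)$ contains no restricted vertex.*
- (PR2) *$|B\cap X_i|\ge3\mu|X_i|$, $\ |S\cap X_i|\ge4\rho|X_i|$ and $|N^{\le3}(S)\cap X_i|\le\sigma|X_i|$.*
- (PR3) *$V^{\rm res}$ contains at most $2\mu|V_i|$ vertices of $V_i$. It contains at least a $\mu/2$-fraction of each $I_x$, and of each $N_G(v;V_j)$ with $v\in V_i$ and $ij\in E(R')$.*

*Proof.* We first pick $\lceil4\mu|X_i|\rceil$ vertices from each $\tilde X_i$ greedily, subject to (PR1). A vertex of $\tilde X_i$ is excluded only by a path of length at most two to a restricted vertex, or of length at most four to a vertex already picked. By Definition 1.2, every edge of such a path lies along $R'$. So the number of excluded vertices is at most
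$$(\Delta_{R'}+1)^4(\Delta+1)^4\kappa(\rho+5\mu)|X_i|<\alpha|X_i|,$$
and the greedy choice succeeds.

Put each picked vertex into $S$ independently with probability $\sigma/(2K)$, and let $B$ be the rest. The sum $\sum_{s\in S}|N^{\le3}(s)\cap X_i|$ has mean at most $\sigma|X_i|/2$, and $|S\cap X_i|$ has mean at least $8\rho|X_i|$. Both have variance $O(n)$. By Chebyshev's inequality, the last two bounds in (PR2) hold for all $i$ with positive probability. The first bound then follows from $\sigma\le\mu$.

Finally, put each vertex of $G$ into $V^{\rm res}$ independently with probability $\mu$. There are at most $n^2$ sets in (PR3), each of size at least $\zeta a\Lambda\log n$ by (2). So Chernoff's inequality gives (PR3) with positive probability. ∎

We fix these sets and put $X^{\rm main}=V(H)\setminus(B\cup N^{\le3}(S))$.

## 3. Proof of the blow-up lemma

### 3.1. Main lemmas and the proof of the blow-up lemma

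The proof rests on four lemmas. The first embeds almost all of $X^{\rm main}$.

**Lemma 3.1** (RGA lemma). *There is a partial embedding, with domain in $X^{\rm main}$ and image disjoint from $V^{\rm res}$, which satisfies (GPE2) and in which $\operatorname{sh}(x,V^{\rm res})\ge\mu\zeta/2$ for all unembedded $x$. Moreover, the following hold for every $i$.*

- (RGA1) *The set $A_i$ of unused vertices of $V_i\setminus V^{\rm res}$ has size at least $\mu|V_i|$.*
- (RGA2) *At most $2\rho|X_i|$ vertices of $X^{\rm main}\cap X_i$ are unembedded.*
- (RGA3) *For every $W\subseteq V_i$ with $|W|\ge\rho|V_i|$, all but at most $2\rho|X_i|$ unembedded vertices of $X_i$ have a candidate in $W$.*

The second embeds small sets of vertices into their targets.

**Lemma 3.2** (Queue embedding lemma). *Let $\psi$ be good, and let $Q$ be a set of unembedded vertices of one colour with $|Q\cap X_i|\le2\sigma|X_i|$ for all $i$. Suppose that $T_x$ contains no used vertex, for each $x\in Q$. Then $\psi$ can be extended to $Q$ so that it stays good and maps each $x\in Q$ into $T_x$.*

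The third uses spare vertices to cover an arbitrary small set.

**Lemma 3.3** (Covering lemma). *Let $\psi$ be good, and let $S'\subseteq S$ be such that no vertex of $N^{\le3}(S')$ is embedded. Let $P\subseteq V(G)$ satisfy $|P\cap V_i|\le|S'\cap X_i|$ for all $i$. Let $W$ be a set of unused vertices containing at least a $2\delta$-fraction of $N_G(v;V_j)$ whenever $v\in V_i$ and $ij\in E(R')$. Then, by embedding some vertices of $N^{\le1}(S')$ into $P\cup W$, we can extend $\psi$ to a good partial embedding whose image contains $P$.*

The fourth tells us which set to cover. It is a statement about arbitrary bipartite graphs, and we prove it at once.

**Lemma 3.4** (Buffer matching lemma). *Consider a bipartite graph with parts $X$ and $V$ in which there is an edge between any $t$ vertices of $X$ and any $t$ vertices of $V$. Let $A\subseteq V$, and suppose that $|A|,|X|\ge4t$. Then there are $D\subseteq X$ and $P\subseteq V$, each of size less than $t$, such that $X\setminus D$ can be perfectly matched to every set $L$ with $A\setminus P\subseteq L\subseteq V\setminus P$ and $|L|=|X\setminus D|$.*

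*Proof.* Consider pairs $(D,P)$ of sets of size less than $t$ with
$$|N(D)\cap(A\setminus P)|\le|D|\qquad\text{and}\qquad|N(P)\setminus D|\le|P|.\tag{4}$$
The pair $(\emptyset,\emptyset)$ is one. Choose one that maximises $|D|+|P|$.

Suppose that some $L$ has no perfect matching. By Hall's theorem there are non-empty sets $Y\subseteq X\setminus D$ and $W\subseteq L$ with no edge between them and $|Y|+|W|>|L|$. At least one of the two has size less than $t$.

If $|Y|<t$, then $|N(Y)\cap(A\setminus P)|\le|L|-|W|<|Y|$, so $(D\cup Y,P)$ satisfies (4). At least $|A|-|P|-|D\cup Y|\ge t$ vertices of $A$ then have no neighbour in $D\cup Y$. Hence $|D\cup Y|<t$, contradicting maximality.

If $|W|<t$, then $|N(W)\setminus D|\le|L|-|Y|<|W|$, so $(D,P\cup W)$ satisfies (4). At least $|X|-|D|-|P\cup W|\ge t$ vertices of $X$ then have no neighbour in $P\cup W$. Hence $|P\cup W|<t$, again a contradiction. ∎

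*Proof of Theorem 1.4.* Start with the partial embedding given by Lemma 3.1.

*Step 1: finding the set to be covered.* Let $B_i$ be the set of vertices of $B\cap X_i$ whose neighbours are all embedded. By (PR1), the neighbours of $B$ lie in $X^{\rm main}$, and no vertex has two neighbours in $B$. The neighbours of $B\cap X_i$ lie in at most $\Delta_{R'}$ parts. So by (RGA2), $B_i$ misses at most $2\rho\kappa\Delta_{R'}|X_i|$ vertices of $B\cap X_i$.

Join each $x\in B_i$ to its candidates in $V_i$. By (RGA1), (RGA3) and (PR2), Lemma 3.4 applies to this graph with $A=A_i$ and $t=\lceil3\rho|V_i|\rceil$. It gives sets $D_i\subseteq B_i$ and $P_i\subseteq V_i$ of size at most $3\rho|V_i|$. Put
$$B'=\bigcup_i(B_i\setminus D_i)\qquad\text{and}\qquad P=\bigcup_iP_i.$$
The candidate sets of the vertices of $B'$ will not change again.

*Step 2: choosing the spare vertices.* Call an unembedded vertex $x$ *blocked* if $\operatorname{sh}(x,P)>\delta$. By Lemma 2.7, each $X_i$ contains at most $n/\log n$ blocked vertices of each colour. So there are $o(n)$ blocked vertices in total.

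Let $S'$ consist of the vertices of $S$ with no blocked vertex within distance three. By (PR2),
$$|S'\cap X_i|\ge4\rho|X_i|-o(n)\ge|P_i|.$$
Put $Y=N^{\le3}(S')$, and let $Q$ be the set of unembedded vertices outside $Y\cup B'$. By (RGA2), (PR2) and Step 1,
$$|(Q\cup Y)\cap X_i|\le(2\rho+2\rho\kappa\Delta_{R'}+3\rho+\sigma)|X_i|\le2\sigma|X_i|.\tag{5}$$

*Step 3: assigning targets.* Split $V^{\rm res}$ uniformly at random into $W_0,\dots,W_{2K}$. Consider the sets $C(x)\cap V^{\rm res}$ for unembedded $x$, and the sets $N_G(v;V_j)\cap V^{\rm res}$ from (PR3). Each has size at least $\delta a\Lambda\log n$. By Chernoff's inequality we may assume that every piece contains at least a $1/(6K)$-fraction of each of them. For unembedded $x$ set
$$T_x=\begin{cases}W_{K+c(x)}\setminus P&\text{if }x\in Y,\\ W_{c(x)}&\text{otherwise.}\end{cases}$$
No vertex of $Y$ is blocked, so $\operatorname{sh}(x,T_x)\ge\mu\zeta/(12K)-\delta\ge\delta$ for every unembedded $x$. Thus the partial embedding is good.

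*Step 4: embedding everything except $B'$.* First embed $Q$, one colour at a time, by Lemma 3.2. The lemma applies by (5), and because colour $j$ is the first to use $W_j$.

Next apply Lemma 3.3 with $S'$, $P$ and $W=W_0$. This is possible because $Y$ is still unembedded, $W_0$ is unused, and $\mu/(12K)\ge2\delta$. Only vertices of $P\cup W_0$ are used in this application, so the sets $W_{K+j}\setminus P$ remain unused.

Finally embed the rest of $Y$, one colour at a time, by Lemma 3.2.

*Step 5: the final matching.* Only $B'$ is now unembedded. Hence the set $L_i$ of unused vertices of $V_i$ has size $|B_i\setminus D_i|$. All of $P$ is used, and Step 4 used only vertices of $V^{\rm res}\cup P$. Therefore
$$A_i\setminus P_i\subseteq L_i\subseteq V_i\setminus P_i.$$
By Step 1, the vertices of $B_i\setminus D_i$ can be matched to distinct candidates in $L_i$. Since $B'$ is independent, these matchings complete the embedding. ∎

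### 3.2. Proof of the RGA lemma

*Proof of Lemma 3.1.* Set $T_x=V^{\rm res}$ for all $x$. The empty embedding satisfies (GPE2), by (BUL2) and Definition 1.3(d). In it we have $w(x)\le(dp)^{|J_x|}|V(x)|\le|I_x|/\zeta$, so $\operatorname{sh}(x,V^{\rm res})\ge\mu\zeta/2$ by (PR3). In particular, it is good.

Go through $X^{\rm main}$ in any fixed order. If the current vertex $y$ has at least $\rho w(y)/2$ unused safe vertices outside $V^{\rm res}$, embed it to one of these chosen uniformly at random. Otherwise skip $y$.

The embedding stays good, and no share in $V^{\rm res}$ decreases. It uses at most $(1-3\mu)|V_i|$ vertices of $V_i$ by (PR2), so (RGA1) follows from (PR3).

Say that $x\in X_i$ *fails* for $W\subseteq V_i$ if $\operatorname{sh}(x,W)<\rho$ at some time when $x$ is unembedded. We claim that, with positive probability, for every $i$ and every $W\subseteq V_i$ with $|W|\ge\rho|V_i|$, at most $\rho|X_i|$ unrestricted vertices of $X_i$ fail for $W$.

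An unrestricted $x\in X_i$ starts with $\operatorname{sh}(x,W)=|W|/|V_i|\ge\rho$. If it fails, then its share first drops below $\rho$ when some neighbour $y_x$ is embedded. If more than $\rho|X_i|$ such vertices fail, then we can select $k=\lceil\rho|X_i|/\Delta\rceil$ of them for which the $y_x$ are distinct.

Fix $W$, these $k$ vertices and their neighbours $y_x$. By Lemma 2.6(b), whatever has happened before the turn of $y_x$, the probability that this turn takes $\operatorname{sh}(x,W)$ from at least $\rho$ to below $\rho$ is at most $2\eta/\rho$. The $k$ turns are distinct, so these bounds multiply. By the union bound, the claim is violated for a given $i$ with probability at most
$$2^{|V_i|}\cdot2^{|X_i|}\cdot\Delta^{k}\cdot(2\eta/\rho)^k\le2^{-|X_i|},$$
since $\eta\ll\rho$. Summing over $i$ proves the claim. Fix an outcome in which it holds.

Counting restricted vertices as well, at most $2\rho|X_i|$ vertices of $X_i$ fail for any such $W$. This gives (RGA3).

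If $y\in X_i$ was skipped, then at its turn Lemma 2.6(a) gives $|C(y)\cap A_i|<(\rho/2+\eta)w(y)\le\rho w(y)$. So $y$ fails for $A_i$, and (RGA2) follows by taking $W=A_i$. ∎

### 3.3. Queue embedding

*Proof of Lemma 3.2.* By (GPE1) and Lemma 2.6(a), each $x\in Q$ has at least $\delta w(x)/2$ safe vertices in $T_x$. We verify Hall's condition for these sets, one part $X_i$ at a time.

Suppose that for some $Q'\subseteq Q\cap X_i$ their union $W$ has $|W|<|Q'|$. Then $|W|\le2\sigma|V_i|$, and $\operatorname{sh}(x,W)\ge\delta/2$ for all $x\in Q'$. This contradicts Lemma 2.7 with $k=|Q'|$. So we can choose distinct safe vertices $v_x\in T_x$ for $x\in Q$, and all of them are unused.

Now embed each $x$ to $v_x$ in turn. Whether $v_x$ is safe for $x$ depends only on which vertices within distance two of $x$ are embedded, and on the sets $F(\cdot)$ and $C(\cdot)$ of those that are not. The other vertices of $Q$ are at distance at least four from $x$, so embedding them changes none of this. Hence the embedding stays good. ∎

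### 3.4. Covering the exceptional vertices

*Proof of Lemma 3.3.* We work in rounds. Each round covers an unused vertex of $P$ by a vertex $s\in S'$ and then embeds the neighbours of $s$ into $W$. Let $Z$ be the set of vertices used in the rounds so far. By (PR2), $|Z\cap V_j|\le\sigma\kappa m$ for every $j$.

*Choosing the vertex to cover.* Call $v$ *endangered* if $\deg_\Gamma(v;Z\cap V_j)>\delta dpm/8$ for some $j$. An endangered vertex stays endangered. Applying (P1) to a superset of $Z\cap V_j$ of size $\lceil\sigma\kappa m\rceil$, for each $j$, shows that at any time at most $M=100rp^{-1}\log n$ vertices are endangered.

In each round we choose an unused $v\in P$, taking an endangered one if there is one. An unused vertex of $P$ that becomes endangered therefore waits for at most $M$ further rounds. Each round adds at most $\Delta+1$ vertices to $Z$. So the chosen vertex satisfies
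$$\deg_\Gamma(v;Z\cap V_j)\le\delta dpm/8+(\Delta+1)(M+1)\le\delta dpm/4\tag{6}$$
for every $j$, where we use (2) and $\Delta\ge2$.

*Covering it.* Let $v\in V_i$. Since $|P\cap V_i|\le|S'\cap X_i|$, there is an unembedded $s\in S'\cap X_i$. By (PR1), earlier rounds embedded nothing within distance three of $s$, and no vertex within distance two of $s$ is restricted. Hence $U(x)=C(x)=V(x)$ for every $x\in N^{\le2}(s)$.

Embed $s$ to $v$, and give each neighbour of $s$ the new target $W\setminus Z$. We check that the embedding is still good. Only the neighbours of $s$ are affected. Such a neighbour $y\in X_j$ has $ij\in E(R')$, and now
$$\pi(y)=1,\qquad U(y)=N_\Gamma(v;V_j),\qquad C(y)=N_G(v;V_j).$$
So for the edges at $y$, property (GPE2) follows from (BUL3). Super-regularity gives
$$|C(y)|\ge\tfrac d4\max\{\deg_\Gamma(v;V_j),\ p|V_j|\}=w(y)\ge dpm/4.$$
By the assumption on $W$ and (6),
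$$|C(y)\cap(W\setminus Z)|\ge2\delta w(y)-\delta dpm/4\ge\delta w(y),$$
which is (GPE1).

Finally, embed the neighbours of $s$ one by one to unused safe vertices in their targets. At its turn, each neighbour $y$ has at least $(\delta-\eta)w(y)>\Delta$ safe vertices in $T_y$, by Lemma 2.6(a) and (3). Fewer than $\Delta$ of these have been used since the target was set. So the round ends with a good partial embedding, and we repeat until all of $P$ is used. ∎

## 4. Concluding remarks

**The dense case.** For $p=1$, Theorem 1.4 gives the dense blow-up lemma with $\varepsilon$ independent of the number of clusters. Section 2.2 is then unnecessary, since $N_\Gamma(v;X)=X\setminus\{v\}$.

**The companion lemmas.** The argument does not yield the other two blow-up lemmas of [1] as it stands. For degenerate graphs, the smaller value of $p$ depends on following a prescribed vertex order, whereas we postpone the skipped vertices and the balls around $S$. In bijumbled graphs, property (P2) can fail. It would be interesting to know whether covering by spare vertices can shorten those proofs as well.
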